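# A short proof that cyclic homotopy Rota–Baxter operators give pre-Calabi–Yau and double Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin and Wang showed that a cyclic homotopy Rota–Baxter operator on a dg algebra $A$, acting compatibly on a dg algebra $B$, induces a pre-Calabi–Yau structure and a homotopy double Poisson structure on $B$. We give a short, self-contained proof. After suspension the Rota–Baxter identities become one flatness equation, from which the main Stasheff identities follow in a few lines. The rest comes from a one-line lemma on rotations. We also remove finiteness hypotheses and correct two details of the original formulation.

## 1. Known results and what is new

Schedler [S] identified double Lie brackets on a vector space $U$ with skew solutions of the associative Yang–Baxter equation, and defined homotopy versions of both. For finite-dimensional $U$, Goncharov and Kolesnikov [GK] identified these brackets with skew Rota–Baxter operators on $\operatorname{End}U$. Xu and Bai [XB] recently lifted this to an isomorphism of the controlling graded Lie algebras. Double Poisson and pre-Calabi–Yau structures are compared in [IKV, FH, LV].

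We reprove the two theorems stated in the introduction of Qin and Wang [QW]. Theirs is the only proof I know.

* For the first theorem, they introduce "strong derivations", prove that cyclic derivations are strong, and expand the Stasheff identities on elements in five cases [QW, Appendix B]. They then compute cyclicity separately.
* For the second, they use the first theorem, the correspondence [FH, Theorem 6.3], a cyclic variant extracted from the proof of that correspondence, and a comparison of signs.

**What is new.**

1. The Stasheff identities not involving the product of $B$ are proved all at once, without elements (Step 1 of §4). The mixed identities reduce to a single three-term identity, which is the derivation hypothesis itself. Strong derivations are not needed.
2. The double Poisson theorem is proved directly, without the first theorem or [FH]. Neither proof relies on an external theorem.
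3. The field is arbitrary. Theorem A needs no finiteness assumption, and Theorem B needs none on $B$. Part of this extension is asserted without proof in remarks of [QW].

**Two corrections.** With the conventions of [QW], the unary double bracket must be $-d_B$, matching their $m_1=-d$, rather than the printed $+d_B$. Also, for their explicit structure to be "special", the permuted pairs must be taken in $B\otimes s^{-1}B^\vee$. Section 6 shows that both corrections are necessary. It also notes that the existence statement of their first theorem remains true exactly as printed.

**Borrowed ideas.** The operations and brackets are those of [QW]. Convolution and twisting cochains are standard, and Maurer–Cartan descriptions of homotopy Rota–Baxter operators appear in [DM]. The closure of cyclic cochains under the Gerstenhaber bracket is classical [PS, P]; we reprove the case we need. Step 1 imitates the derivation of Lax equations from a moment map, as in [GS].

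## 2. Statements

### Conventions

Spaces are homologically graded over a field $\mathbf k$, and algebras need not be unital. Tensor products of maps and permutations of tensors obey the Koszul rule. We write $1^i$ for $\mathrm{id}^{\otimes i}$, $m$ for any product or action, and $\partial F=dF-(-1)^{|F|}Fd$. The rotation $\rho$ moves the last tensor factor to the front. It generates the cyclic group $C_n\subset S_n$.

The suspension $s$ has degree $1$, and
$$d(sx)=-s\,dx,\qquad a(sx)=(-1)^{|a|}s(ax),\qquad (sx)a=s(xa).$$
The same rules hold for $s^{-1}$. For $f$ in a graded dual put $\langle x,f\rangle=(-1)^{|x||f|}f(x)$. Duals carry the usual structures: evaluation is a chain map, $(fa)(x)=f(ax)$, and $\langle x,af\rangle=\langle xa,f\rangle$.

### Hypotheses

A *homotopy Rota–Baxter interactive pair* [QW] consists of dg algebras $A$ and $B$, a left dg action $\rhd$ of $A$ on $B$, a left dg action $\blacktriangleright$ of $B$ on $A$, and maps $T_n:(A^\vee)^{\otimes n}\to A$ of degree $n-1$ for $n\ge1$. The dual right actions are written $\lhd$ and $\blacktriangleleft$. The axioms are
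$$(b\blacktriangleright a)\rhd b'=b\,(a\rhd b'),\tag{I}$$
$$T_n(\xi_1,\dots,\xi_n)\rhd(bb')=\big(T_n(\xi_1,\dots,\xi_n)\rhd b\big)b'+T_n(\xi_1,\dots,\xi_n\blacktriangleleft b)\rhd b',\tag{D}$$
$$\partial T_n=E_n,\tag{RB}$$
where
$$E_n=\sum_{i+j=n}(-1)^i\,m(T_i\otimes T_j)+\sum_{i+j+k+1=n}(-1)^{i+(j+1)k}\,T_{i+1+k}(1^i\otimes K_j\otimes1^k),$$
$$K_j=(-1)^{j-1}m(T_j\otimes1)+m(1\otimes T_j).$$

For $F:(A^\vee)^{\otimes n}\to A$, let $\theta_F$ be the $(n+1)$-linear form $\langle F(-,\dots,-),-\rangle$. The family $T$ is *cyclic* if $\theta_{T_n}\sigma=\operatorname{sgn}(\sigma)\theta_{T_n}$ for all $n$ and all $\sigma\in C_{n+1}$. It is *ultracyclic* if each $T_n$ is also skew-symmetric. Since $S_n$ and $C_{n+1}$ generate $S_{n+1}$, this means that the same identity holds for all $\sigma\in S_{n+1}$.

### The pre-Calabi–Yau theorem

Let $V=B\oplus s^{-1}B^\vee$ be the square-zero extension of $B$, a dg algebra. Let $\zeta$ be the graded symmetric form on $V$ for which both summands are isotropic and $\zeta(s^{-1}f,b)=f(b)$. It is a chain map, has zero radical, and satisfies $\zeta(vv',v'')=\zeta(v,v'v'')$.

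A *pre-Calabi–Yau structure* on $B$ is a family $m_n:V^{\otimes n}\to V$ of degree $n-2$ such that $m_n(B^{\otimes n})\subset B$ and
$$\sum_{i+j+k=n}(-1)^{i+jk}m_{i+1+k}(1^i\otimes m_j\otimes 1^k)=0,$$
$$\zeta(m_n\otimes1)\sigma=\operatorname{sgn}(\sigma)\,\zeta(m_n\otimes 1)\qquad(\sigma\in C_{n+1}).$$
These are the Stasheff identities and cyclicity. The structure is:

* *manageable* if $m_2$ is the product of $V$;
* *good* if $m_4=m_6=\dots=0$, and each odd $m_n$ vanishes unless its arguments alternate between the two summands, in which case its value lies in the summand of the first argument;
* *special* if, on $(B\otimes s^{-1}B^\vee)^{\otimes(n+1)}$, each form $\zeta(m_{2n+1}\otimes1)$ is invariant under permutations of the $n+1$ pairs.

Define $\kappa:B\otimes B^\vee\to A^\vee$ by $\langle a,\kappa(b\otimes f)\rangle=\langle a\rhd b,f\rangle$. For $v=b_1\otimes s^{-1}f_1\otimes\dots\otimes b_n\otimes s^{-1}f_n$ put
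$$t(v)=(-1)^\gamma\,T_n\big(\kappa(b_1\otimes f_1),\dots,\kappa(b_n\otimes f_n)\big),\qquad \gamma=\sum_{k=1}^n\Big(|b_k|+(n-k)(|b_k|+|f_k|)\Big).$$

**Theorem A.** *Let $(A,B,T)$ be a homotopy Rota–Baxter interactive pair with $T$ cyclic. Let $m_1=-d$, let $m_2$ be the product of $V$, and for $n\geq 1$ let*
$$m_{2n+1}(v\otimes b)=t(v)\rhd b,\qquad m_{2n+1}(s^{-1}f\otimes v)=(-1)^{|f|}s^{-1}\big(f\lhd t(v)\big),$$
*with all other components zero. This is a good manageable pre-Calabi–Yau structure on $B$. If $T$ is ultracyclic, it is special.*

### The double Poisson theorem

A *cyclic homotopy double Poisson structure* on $B$ is a family $P_{n+1}\in\operatorname{End}(B^{\otimes(n+1)})$ of degree $n-1$, for $n\ge0$, such that
$$\sigma P_{n+1}\sigma^{-1}=\operatorname{sgn}(\sigma)P_{n+1}\qquad(\sigma\in C_{n+1}),\tag{P1}$$
$$\sum_{\substack{i+j=n\\ i,j\ge0}}(-1)^{i(j+1)}\sum_{\sigma\in C_{n+1}}\operatorname{sgn}(\sigma)\,\sigma(P_{i+1}\otimes1^j)(1^i\otimes P_{j+1})\sigma^{-1}=0,\tag{P2}$$
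$$P_{n+1}(x\otimes bb')=P_{n+1}(x\otimes b)\,b'+(-1)^{|b|(n-1+|x|)}\,b\,P_{n+1}(x\otimes b').\tag{P3}$$
In (P3), $x\in B^{\otimes n}$, and $B$ multiplies the first tensor factor from the left and the last from the right. The family is a *homotopy double Poisson structure* if (P1) holds for all $\sigma\in S_{n+1}$.

Suppose $A$ has a finite homogeneous basis $(e_i)$, with dual basis $(e^i)$. For $F:(A^\vee)^{\otimes n}\to A$ put
$$R(F)=(1^n\otimes F)(c_n)\in A^{\otimes(n+1)},\qquad c_n=\sum e_{i_1}\otimes\dots\otimes e_{i_n}\otimes e^{i_n}\otimes\dots\otimes e^{i_1}.$$
Let $r_{n+1}=R(T_n)$, and let $\Phi:A^{\otimes k}\to\operatorname{End}(B^{\otimes k})$ be the factorwise action. Then $\Phi(r_{n+1})$ is the bracket denoted $\Psi^n(\mathrm{id}_{A^{\otimes n}})$ in [QW].

**Theorem B.** *Let $(A,B,T)$ be a homotopy Rota–Baxter interactive pair with $\dim A<\infty$ and $T$ cyclic. Then $P_1=-d_B$ and $P_{n+1}=\Phi(r_{n+1})$, $n\ge1$, form a cyclic homotopy double Poisson structure on $B$. If $T$ is ultracyclic, they form a homotopy double Poisson structure.*

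## 3. Suspension and rotation

Let $C(X,Y)=\operatorname{Hom}\big(\bigoplus_{n\ge1}X^{\otimes n},Y\big)$, and write $F_n$ for the components of $F$. Juxtaposition of maps denotes composition. We use two further operations, convolution and insertion:
$$F\cdot F'=\sum_{i,j} m(F_i\otimes F'_j),\qquad F\circ G=\sum_{i,j,k} F_{i+1+k}(1^i\otimes G_j\otimes1^k).$$
The first is defined whenever a product $m$ of the two targets is given, and the second whenever $G\in C(X,X)$.

The Koszul rule gives
$$s^{\otimes n}\sigma=\operatorname{sgn}(\sigma)\,\sigma s^{\otimes n}.\tag{1}$$
If $G_j$ has degree $-1$ and $G_js^{\otimes j}=sg_j$, it also gives
$$(1^i\otimes G_j\otimes1^k)\,s^{\otimes(i+j+k)}=(-1)^{i+jk}\,s^{\otimes(i+1+k)}(1^i\otimes g_j\otimes1^k).\tag{2}$$
In particular, the $g_j$ satisfy the Stasheff identities if and only if $G\circ G=0$.

### The Rota–Baxter identities as one equation

Let $M=sA^\vee$, and let $L\in C(M,M)$ be the identity of $M$, placed in arity one. Define $\tau\in C(M,A)$ and $D\in C(M,M)$, both of degree $-1$, by
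$$\tau_ns^{\otimes n}=-T_n,\qquad D=dL+\tau\cdot L-L\cdot\tau.$$
Then $D_1s=-sd$ and $D_{j+1}s^{\otimes(j+1)}=-sK_j$. Hence, by (2),
$$\big(d\tau+\tau\circ (dL)\big)s^{\otimes n}=-\partial T_n,\qquad \big(\tau\cdot\tau+\tau\circ(\tau\cdot L-L\cdot\tau)\big)s^{\otimes n}=E_n,\tag{3}$$
term by term. So (RB) is equivalent to
$$d\tau+\tau\circ D=-\tau\cdot\tau.\tag{4}$$

### Rotations

Given a pairing $\pi:Y\otimes X\to\mathbf k$, call $F\in C(X,Y)$ *invariant* if $\pi(F_k\otimes1)\rho=\pi(F_k\otimes1)$ for all $k$.

**Lemma 1.** *If $F:X^{\otimes k}\to Y$ is invariant and $G:X^{\otimes l}\to X$ is any homogeneous map, then*
$$\pi\big(F(1^{k-h}\otimes G\otimes1^{h-1})\otimes1\big)=\pi(F\otimes G)\rho^h\qquad(1\le h\le k).$$
*Hence $\pi\big((F\circ G)\otimes1\big)=\sum_{h=1}^k\pi(F\otimes G)\rho^h$.*

*Proof.* Apply $\pi(F\otimes1)$ to the identity $\rho^h(1^{k-h}\otimes G\otimes1^h)=(1^k\otimes G)\rho^h$. ∎

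From now on $\pi:A\otimes M\to\mathbf k$ is the pairing $\pi(a,s\xi)=(-1)^{|a|}\langle a,\xi\rangle$. If $\widetilde Fs^{\otimes n}=F$, then
$$\pi(\widetilde F\otimes1)s^{\otimes(n+1)}=(-1)^{|F|}\theta_F.\tag{5}$$
By (1), $T$ is cyclic exactly when $\tau$ is invariant. It is ultracyclic exactly when every $\pi(\tau_n\otimes1)$ is graded symmetric.

## 4. Proof of Theorem A

Put $W=sV=sB\oplus B^\vee$. The map $\kappa$ is a transpose of the action of $A$ on $B$, so the dg module axioms say that it is a map of dg $A$-bimodules. Hence so is its suspension
$$\mu:sB\otimes B^\vee\to M,\qquad \mu(sb\otimes f)=s\kappa(b\otimes f).$$

Let $q\in C(W,sB)$ and $p\in C(W,B^\vee)$ be the two projections of $W$, placed in arity one. Using $\mu$ as the product, put
$$\ell=q\cdot p\in C(W,M).$$
It has degree $0$. For $F\in C(M,Y)$ put $\ell^*F=\sum_nF_n\ell^{\otimes n}\in C(W,Y)$. This substitution preserves convolution, and $\ell^*L=\ell$. Define
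$$\alpha=\ell^*\tau,\qquad Q=\alpha\cdot q-p\cdot\alpha,\qquad G=d_W+Q,\qquad \beta(sv,sv')=(-1)^{|v|}s(vv').$$

These are the operations of the theorem, suspended:
$$(G+\beta)_n\,s^{\otimes n}=s\,m_n.$$
This is clear for $n\le2$. For $v$ as in §2, the Koszul rule gives $\alpha s^{\otimes2n}(v)=-t(v)$, which is the origin of the sign $\gamma$. Since $\alpha s^{\otimes 2n}$ is odd, $Qs^{\otimes(2n+1)}$ sends $v\otimes b$ to $s(t(v)\rhd b)$ and $s^{-1}f\otimes v$ to $(-1)^{|f|}f\lhd t(v)$, as required.

By definition the operations are good and manageable and preserve $B$. It remains to prove the Stasheff identities and the symmetries.

### Step 1: $G\circ G=0$

For any complex $Y$ and $F\in C(W,Y)$, set
$$\nabla F=dF-(-1)^{|F|}F\circ G.$$
Then $\nabla^2F=-(F\circ G)\circ G$. Moreover $\nabla$ is a graded derivation for convolution, because the products are chain maps and an insertion into $F\cdot F'$ lands in either $F$ or $F'$.

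The definition of $G$ says
$$\nabla q=-\alpha\cdot q,\qquad\nabla p=p\cdot\alpha.$$
Since $\mu$ is a bimodule map, $\ell=q\cdot p$ satisfies the Lax equation
$$\nabla\ell=\ell\cdot\alpha-\alpha\cdot\ell,\qquad\text{that is,}\qquad \ell\circ G=\ell^*D.$$
An insertion into $\tau_n\ell^{\otimes n}$ lands in one of the copies of $\ell$. Therefore $\alpha\circ G=\ell^*(\tau\circ D)$, and applying $\ell^*$ to (4) gives
$$\nabla\alpha=-\alpha\cdot\alpha.$$
Consequently
$$\nabla^2q=-(\nabla\alpha+\alpha\cdot\alpha)\cdot q=0,\qquad \nabla^2p=p\cdot(\alpha\cdot\alpha+\nabla\alpha)=0.$$
As $q+p=\mathrm{id}_W$, this says $G\circ G=0$.

### Step 2: the symmetries

The operations $m_1$ and $m_2$ are cyclic by the properties of $\zeta$ listed in §2.

Define a pairing $\omega$ on $W$ by $\omega(s\otimes s)=\zeta$, so that $\omega(sb,f)=\langle b,f\rangle=-\omega(f,sb)$. By (1), $\omega$ is graded antisymmetric, and the higher $m_n$ are cyclic if and only if $Q$ is invariant for $\omega$. For $x\in sB$ and $f\in B^\vee$, the definitions give
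$$\omega(ax,f)=\pi\big(a,\mu(x\otimes f)\big),\qquad\omega(f\lhd a,x)=\omega(f,ax).$$

Put $H=\pi(\tau_n\otimes1)\ell^{\otimes(n+1)}$. On $W^{\otimes(2n+2)}$ these two identities yield
$$\omega\big((\alpha\cdot q)\otimes p\big)=H,\qquad -\omega\big((p\cdot\alpha)\otimes q\big)=-\omega\big(p\otimes(\alpha\cdot q)\big)=H\rho^{-1}.$$
Thus
$$\omega(Q_{2n+1}\otimes1)=H+H\rho^{-1}.$$
Invariance of $\tau$ gives $H\rho^2=H$. So $\rho$ exchanges the two summands, and $Q$ is invariant.

On $(sB\otimes B^\vee)^{\otimes(n+1)}$ only $H$ contributes. If $T$ is ultracyclic, then $H$ is symmetric in the $n+1$ pairs. Permutations of pairs are even, so by (1) the structure is special.

### Step 3: the product of $B$

Since $V$ is a dg algebra, $(d_W+\beta)\circ(d_W+\beta)=0$. Together with Step 1, this gives
$$(G+\beta)\circ(G+\beta)=Q\circ\beta+\beta\circ Q=:N.$$
We must show $N=0$.

Fix $k=2n+1\ge3$. Since $Q$ and $\beta$ are odd and $\omega$ is antisymmetric, $\omega(\beta\otimes Q_k)=\omega(Q_k\otimes\beta)\rho^k$. Both $Q$ and $\beta$ are invariant, so Lemma 1 gives
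$$\omega(N_{k+1}\otimes1)=\sum_{h=1}^{k+2}\omega(Q_k\otimes\beta)\rho^h.$$
This is a sum over all rotations, so it is rotation invariant.

Record arguments in $sB$ by the letter $q$ and arguments in $B^\vee$ by the letter $p$. The form $\omega(Q_k\otimes\beta)$ is supported on the patterns
$$(qp)^nq\,|\,qp,\qquad (qp)^nq\,|\,pq,\qquad p(qp)^n\,|\,qq,$$
which are rotations of one another. Since $\omega$ has zero radical, it therefore suffices to show that $N$ vanishes on the single pattern $(qp)^nqq$.

Let $w=sb_1\otimes f_1\otimes\dots\otimes sb_n\otimes f_n$, and let $wb$ be the same word with $f_n$ replaced by $f_nb$. Any term of $N(w,sb,sb')$ that feeds the adjacent letters $sb,sb'$ to $Q$ vanishes. Three terms remain: $\beta$ is applied to $(Q(w,sb),sb')$, to $(f_n,sb)$, or to $(sb,sb')$. Using $Q(w,sb)=(-1)^{|w|-1}s(\alpha(w)\rhd b)$, we get, in this order,
$$N(w,sb,sb')=(-1)^{|b|}\,s\Big((\alpha(w)\rhd b)\,b'+\alpha(wb)\rhd b'-\alpha(w)\rhd(bb')\Big).\tag{6}$$

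Put $\xi_i=\kappa(b_i\otimes f_i)$. By (I), $\kappa(b_n\otimes f_nb)=\xi_n\blacktriangleleft b$. So
$$\alpha(w)=\epsilon\,T_n(\xi_1,\dots,\xi_n),\qquad\alpha(wb)=\epsilon\,T_n(\xi_1,\dots,\xi_n\blacktriangleleft b),$$
with the same sign $\epsilon=-(-1)^{\sum_{i<n}(n-i)|\xi_i|}$. Hence (6) vanishes by (D). This proves Theorem A. ∎

## 5. Proof of Theorem B

We show that (RB) is a homotopy Yang–Baxter equation in $A$, and then let $A$ act on $B$.

For $\eta=\xi_n\otimes\dots\otimes\xi_1\in(A^\vee)^{\otimes n}$, define the contraction
$$\iota_\eta(a_1\otimes\dots\otimes a_n\otimes y)=\xi_1(a_1)\cdots\xi_n(a_n)\,y.$$
The map $R$ is a bijection, characterized by
$$\iota_\eta R(F)=(-1)^{|F||\eta|}F(\eta).\tag{7}$$
For tensors $X,Y$ over $A$ and $a,a'\in A$, put $(X\otimes a)\diamond(a'\otimes Y)=X\otimes aa'\otimes Y$. We need three properties of $R$.

**(a)** *$dR(F)=R(\partial F)$.* Indeed, $c_n$ represents the identity of $A^{\otimes n}$ and so is a cycle.

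**(b)** *Under the bijection $R(F)\leftrightarrow\theta_F$, the tensor $\sigma R(F)$ corresponds to $\theta_F\,\nu\sigma^{-1}\nu$, where $\nu\in S_{n+1}$ reverses the first $n$ places.* Indeed, (7) says that $\theta_F\nu$ is the factorwise Koszul pairing with $R(F)$. Note that $\nu\sigma^{-1}\nu$ has the same sign as $\sigma$, and equals $\sigma$ when $\sigma\in C_{n+1}$.

**(c)** *If $F$ and $F'$ have arities $i$ and $j$, then*
$$R(F)\diamond R(F')=(-1)^{|F||F'|}R\Big(F'\big(1^{j-1}\otimes m(1\otimes F)\big)\Big).$$
To see this, contract with $\eta'\otimes\xi\otimes\eta$, where $\eta$ has $i$ factors and $\eta'$ has $j-1$. By (7) and $\xi(aa')=(\xi a)(a')$, both sides give
$$(-1)^{|F||\eta|+|F'|(|\eta'|+|\xi|+|F|+|\eta|)}\,F'\big(\eta'\otimes\xi F(\eta)\big).$$

By (b), $T$ is cyclic if and only if $\sigma r_{n+1}=\operatorname{sgn}(\sigma)r_{n+1}$ for all $n$ and all $\sigma\in C_{n+1}$. It is ultracyclic if and only if this holds for all $\sigma\in S_{n+1}$. Applying $\Phi$ proves (P1) in both cases.

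**Lemma 2.** *For a cyclic family $T$, the identity (RB) is equivalent to*
$$dr_{n+1}=\sum_{\substack{i+j=n\\ i,j\ge1}}(-1)^{i(j+1)}\sum_{\sigma\in C_{n+1}}\operatorname{sgn}(\sigma)\,\sigma(r_{i+1}\diamond r_{j+1})\qquad(n\ge1).\tag{8}$$

*Proof.* Fix $i+j=n$ and put $Z=\pi\big((\tau_i\cdot\tau_j)\otimes1\big)$. By the definition of the bimodule $M$,
$$\pi(m\otimes1)=\pi(1\otimes m)\ \text{ on }A\otimes A\otimes M,\qquad \pi(m\otimes1)\rho=\pi(1\otimes m)\ \text{ on }A\otimes M\otimes A.$$
Since $\tau$ is odd, it follows that
$$Z=\pi\big(\tau_i\otimes(\tau_j\cdot L)\big),\qquad Z\rho^i=-\pi\big(\tau_j\otimes(L\cdot\tau_i)\big).$$
Now apply $F\mapsto\pi(F\otimes1)$ to the $1+i+j$ terms of
$$\tau_i\cdot\tau_j+\tau_i\circ(\tau_j\cdot L)-\tau_j\circ(L\cdot\tau_i).$$
By Lemma 1 the results are exactly $Z,Z\rho,\dots,Z\rho^n$. Their sum is therefore the sum of all rotations of any one of them.

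Choose the term $-\tau_j\big(1^{j-1}\otimes(L\cdot\tau_i)\big)$. Under (3) it corresponds to the following term of $E_n$:
$$U_{ij}=(-1)^{j-1}T_j\big(1^{j-1}\otimes m(1\otimes T_i)\big).$$
By (1), (3) and (5),
$$\theta_{E_n}=\sum_{i+j=n}\ \sum_{\sigma\in C_{n+1}}\operatorname{sgn}(\sigma)\,\theta_{U_{ij}}\sigma.$$
By (c), $R(U_{ij})=(-1)^{i(j+1)}r_{i+1}\diamond r_{j+1}$. So by (b) the right side of (8) is $R(E_n)$. By (a) the left side is $R(\partial T_n)$. ∎

**The Jacobi identity (P2).** For $n=0$ it says $d_B^2=0$. Let $n\ge1$. We have
$$\Phi(r_{i+1}\diamond r_{j+1})=(P_{i+1}\otimes1^j)(1^i\otimes P_{j+1}).$$
So by (8), the terms of (P2) with $i,j\ge1$ add up to $\Phi(dr_{n+1})=\partial P_{n+1}$. By (P1) and $P_1=-d_B$, the terms with $i=0$ or $j=0$ add up to
$$-dP_{n+1}-(-1)^nP_{n+1}d=-\partial P_{n+1}.$$
The total is zero.

**The Leibniz rule (P3).** For $n=0$ it says that $d_B$ is a derivation. Let $n\ge1$. Make $A^{\otimes n}\otimes B$ a $B$-bimodule, using $\blacktriangleright$ on the first factor and right multiplication on the last. Let $\delta(b)\in A^{\otimes n}\otimes B$ be obtained by letting the last factor of $r_{n+1}$ act on $b$. Then
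$$\delta(bb')=\delta(b)\,b'+(-1)^{(n-1)|b|}\,b\blacktriangleright\delta(b'),$$
because, by (7), applying $\iota_\eta$ to this identity gives $(-1)^{(n-1)|\eta|}$ times (D). So $\delta$ is a derivation of degree $n-1$.

For $x\in B^{\otimes n}$ define
$$\mathrm{ev}_x:A^{\otimes n}\otimes B\to B^{\otimes(n+1)},\qquad \mathrm{ev}_x(X\otimes b)=(-1)^{|x||X|}\,\Phi(X)(x)\otimes b.$$
By (I), this is a $B$-bimodule map of degree $|x|$. Hence
$$P_{n+1}(x\otimes-)=(-1)^{(n-1)|x|}\,\mathrm{ev}_x\,\delta$$
is a derivation of degree $n-1+|x|$, which is (P3). This proves Theorem B. ∎

## 6. Why the two corrections are necessary

This section is not used in the proofs. Take $\operatorname{char}\mathbf k=0$. In both examples $B$ is a finite-dimensional dg $A$-module with zero product, and $\blacktriangleright$ is zero, so (I) and (D) hold. We specify $T$ by the tensors $r_n$, and check (RB) using Lemma 2.

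**The sign of the unary bracket.** Let $A$ have basis $1,x,y,z$ in degree $0$ and $u$ in degree $1$. Let $du=z$ and $x^2=z$, and let all other products of $x,y,z,u$ vanish. Put
$$r_2=x\otimes y-y\otimes x,\qquad r_3=-(u\otimes y\otimes y+y\otimes u\otimes y+y\otimes y\otimes u),$$
and $r_n=0$ for $n>3$. This family is cyclic. We have $r_2\diamond r_2=-y\otimes z\otimes y$, and all other $\diamond$-products vanish, so (8) holds.

Take $B=A$ as a module. With $P_1=+d_B$, the left side of (P2) for $n=2$ is $2\Phi(dr_3)$, which is nonzero on $1\otimes1\otimes1$. So the sign printed in [QW] must be changed. Equivalently, one may keep $+d_B$ and negate all the higher brackets.

**The meaning of "special".** The definition printed in [QW], following [FH], asks for symmetry in consecutive pairs of *arbitrary* elements of $V$. This includes pairs in $s^{-1}B^\vee\otimes B$. The operations of Theorem A need not have that additional symmetry.

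Let $A$ have basis $1,e_1,e_2,e_3$, with $|e_1|=|e_2|=0$, $|e_3|=1$, $e_ie_j=0$ and $d=0$. Put
$$r_3=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,\sigma(e_1\otimes e_2\otimes e_3),$$
and let the other $r_n$ vanish. Then $T$ is ultracyclic and (8) holds.

Let $B$ be the free module on generators $u_1,u_2,u_3$ of degree $0$. Let $f_i$ be the dual basis vector of $e_iu_i$, and put $g_i=s^{-1}f_i$. Then $\kappa(u_i\otimes f_j)=\delta_{ij}e^i$, so
$$\zeta\big(m_5(g_1,u_2,g_2,u_3,g_3),u_1\big)=\pm1,\qquad \zeta\big(m_5(g_2,u_3,g_1,u_2,g_3),u_1\big)=0.$$
The two lists of arguments differ by exchanging the first two pairs.

The definition in §2 uses exactly the arguments from which the double brackets are read off in [FH, Theorem 6.3]. Finally, the first theorem of [QW], as printed, asserts only that $B$ *admits* a good manageable special structure. That assertion also holds under the unrestricted definition: apply Theorem A with $T=0$.

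## References

[DM] A. Das, S. K. Mishra, *The $L_\infty$-deformations of associative Rota–Baxter algebras and homotopy Rota–Baxter operators*, arXiv:2008.11076.

[FH] D. Fernández, E. Herscovich, *Cyclic $A_\infty$-algebras and double Poisson algebras*, J. Noncommut. Geom. 15 (2021), 241–278; arXiv:1902.00787.

[GK] M. Goncharov, P. Kolesnikov, *Simple finite-dimensional double algebras*, J. Algebra 500 (2018), 425–438.

[GS] V. Guillemin, S. Sternberg, *The moment map and collective motion*, Ann. Physics 127 (1980), 220–253.

[IKV] N. Iyudu, M. Kontsevich, Y. Vlassopoulos, *Pre-Calabi–Yau algebras and double Poisson brackets*, arXiv:1906.07134.

[LV] J. Leray, B. Vallette, *Pre-Calabi–Yau algebras and homotopy double Poisson gebras*, arXiv:2203.05062.

[P] M. Penkava, *L-infinity algebras and their cohomology*, arXiv:q-alg/9512014.

[PS] M. Penkava, A. Schwarz, *$A_\infty$ algebras and the cohomology of moduli spaces*, arXiv:hep-th/9408064.

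[QW] Y. Qin, K. Wang, *From homotopy Rota–Baxter algebras to pre-Calabi–Yau and homotopy double Poisson algebras*, arXiv:2506.03952. All comments above refer to this arXiv text.

[S] T. Schedler, *Poisson algebras and Yang–Baxter equations*, arXiv:math/0612493.

[XB] Z. Xu, C. Bai, *Controlling graded Lie algebras and cohomologies of double Lie algebras*, arXiv:2609.27420.
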